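\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\abort}{\mathbf{abort}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\wp}{\operatorname{wp}}

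\title{A Short Proof of Soundness and Completeness\\ for Continuous-Variable Quantum Hoare Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu, Barthe, Gao, Ying and Zhou proved that a cost-parametric Hoare logic for continuous-variable quantum programs is sound and relatively complete. Its programs have loops and continuous measurement outcomes, and its assertions are closed positive quadratic forms, which may be unbounded or infinite. We give a short proof of their theorem under the same hypotheses, including the existence of the semantics, of the cost predicate and of weakest preconditions.

We treat each assertion as an additive, homogeneous, lower semicontinuous function of the state, and justify this classical description by an elementary minimization. Backward reasoning then becomes composition of functions, and the precondition of a loop is a geometric series. The proof uses no linear relations, no spectral theory of unbounded operators, and neither Kato's nor Kraus's representation theorem.
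\end{abstract}

\noindent\textbf{Keywords:} quantum Hoare logic, continuous variables, relative completeness, expected cost, quadratic forms, extended positive cone.

\section{Introduction}

A continuous-variable (CV) quantum program acts on an infinite-dimensional Hilbert space. It may measure a real number and let that number select its next command. The quantities one wants to control, such as energy, second moments and running time, are usually unbounded.

Yu, Barthe, Gao, Ying and Zhou~\cite{YBGYZ} introduced a Hoare logic for such programs, in which every step costs $c\ge0$. Their main theorem \cite[Theorems~5.2 and~5.3, Proposition~5.2]{YBGYZ} states that, for every admissible program $S$ and all closed positive quadratic forms $P,Q$,
\[
 \vdash_c\{P\}S\{Q\}
 \quad\Longleftrightarrow\quad
 \models_c\{P\}S\{Q\}
 \quad\Longleftrightarrow\quad
 P\sqsupseteq\wp_c(S,Q),
\]
where $\wp_c(S,Q)$ is again such a form and obeys syntax-directed equations. The aim of this paper is to prove that theorem briefly, starting from the definitions.

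\paragraph{Challenges}
The rules are of a familiar kind, and the difficulty is analytic. First, the meaning and the cost of a program are nested integrals over measurement outcomes, so one must show that every integrand is measurable. Second, assertions are functions of vectors, whereas programs transform density operators. The proof in~\cite{YBGYZ} connects the two through self-adjoint linear relations, their spectral measures, and a Kraus representation of the program. It then checks independence of that representation, proves continuity of the resulting transformer, and verifies the equations for $\wp_c$ by two further inductions.

\paragraph{Contributions}
The theorem is due to~\cite{YBGYZ}, and our contribution is its proof. There are three simplifications.
\begin{itemize}
\item \textbf{Semantics.} We carry measurability \emph{jointly} in the parameters and the state. Composition then needs no argument, and one integration lemma handles initialization, measurement and loops.
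\item \textbf{Predicates.} We identify predicates with the additive, homogeneous, lower semicontinuous functions of the state, that is, with Haagerup's extended positive cone~\cite{Haagerup}. We prove this identification directly from the envelopes $\inf_v(P[v]+n\|u-v\|^2)$.
\item \textbf{Program logic.} The weakest precondition is now the function $Q\circ\sem S+\cC_S$, where $\cC_S$ is the cost. Its equations follow by substitution, with no induction on programs. The loop functional is affine, so its least fixed point is an explicit series. One argument covers $c=0$ and $c>0$.
\end{itemize}
We assume no result of~\cite{YBGYZ}. All the numbered results of its Sections~3--5 are recovered below.

\paragraph{Organization}
Section~\ref{sec:prelim} lists the textbook facts that we use. Sections~\ref{sec:sem}, \ref{sec:pred} and~\ref{sec:logic} treat programs, assertions and the logic. Each opens by recalling the relevant definitions from~\cite{YBGYZ}. Section~\ref{sec:related} discusses earlier work and the origin of the ingredients, and Section~\ref{sec:concl} concludes.

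\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert Spaces and Operators}

Let $\cH$ be a separable complex Hilbert space, with inner product linear in its second argument. The trace-class operators on $\cH$ form a separable Banach space $\cT$ under the trace norm $\|\cdot\|_1$. Its positive cone $\cT_+$ is closed, and $\|\rho\|_1=\tr\rho$ there. We write $\sqsubseteq$ for the L\"owner order and put $\sP_u=\kb uu$ for every $u\in\cH$, normalized or not. The map $(u,v)\mapsto\kb uv$ is continuous into $\cT$. We use three standard facts~\cite{SimonTrace}, with all convergence in trace norm.
\begin{itemize}
\item[(T1)] Every $\rho\in\cT_+$ is a countable sum $\sum_j\sP_{u_j}$, for example of scaled eigenprojections of rank one. For any such decomposition and any bounded $A$, $\tr(A\rho)=\sum_j\langle u_j,Au_j\rangle$.
\item[(T2)] Every $\tau\in\cT$ equals $\tau_1-\tau_2+\mathrm i\tau_3-\mathrm i\tau_4$ with $\tau_k\in\cT_+$ and $\|\tau_k\|_1\le\|\tau\|_1$.
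\item[(T3)] If $(e_i)$ is an orthonormal basis and $\tau\in\cT$, then $\tau=\lim_n\sum_{i,j\le n}\langle e_i,\tau e_j\rangle\kb{e_i}{e_j}$.
\end{itemize}
A bounded linear map $\Phi:\cT\to\cT$ is \emph{completely positive} if applying it entrywise preserves positivity of finite matrices over $\cT$. It is \emph{CPTN} if also $\tr\Phi(\rho)\le\tr\rho$ for $\rho\in\cT_+$.

\subsection{Measure Spaces and Integration}

Measures are $\sigma$-finite, metric spaces carry their Borel $\sigma$-algebras, and product $\sigma$-algebras are not completed. Countable sums are integrals against counting measure. We set $0\cdot\infty=0$. Besides monotone convergence, Fatou's lemma and Tonelli's theorem, we use two properties of the Bochner integral~\cite[Chapter~1]{HNVW}.
\begin{itemize}
\item[(I1)] If $\nu\mapsto F(\nu)\in\cT$ is measurable and $\int\|F\|_1\,d\mu<\infty$, then $\int F\,d\mu$ exists in $\cT$, and the integral commutes with bounded linear functionals.
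\item[(I2)] If $(z,\nu)\mapsto F(z,\nu)\in\cT$ is measurable and is integrable in $\nu$ for every $z$, then $z\mapsto\int F(z,\nu)\,d\mu(\nu)$ is measurable.
\end{itemize}
Property (I2) follows from its scalar case and (I1), since the bounded linear functionals generate the Borel $\sigma$-algebra of a separable Banach space.

\section{Syntax and Semantics of Programs}\label{sec:sem}

\subsection{Review of the Language}

The space $\cH$ is the tensor product of the spaces of finitely many quantum variables. Programs are generated by
\begin{align*}
 S::={}&\mathbf{skip}\mid q:=|0\rangle\mid \bar q:=U[\bar q]\mid\abort\mid S_1;S_2\\
 &\mid\mathbf{bind}(M[\bar q],x.S)\mid\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ S\ \mathbf{od}.
\end{align*}
Unitaries and measurements may depend on finitely many classical meta-variables. Their valuations $\omega$ form a product measurable space $\Omega$, and $S_\omega$ is the instance of $S$ at $\omega$. Unused meta-variables are allowed, so the parts of a sequence or loop can be read over the same $\Omega$.

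The measurement of a bind has an outcome space $(\Omega_M,\mu)$. Its continuation is a program over $\Omega\times\Omega_M$, with instances $S_{\omega,\nu}$. As in the supplement of~\cite{YBGYZ}, the continuation may be selected from finitely many programs by a measurable partition of $\Omega_M$. This needs no separate treatment below, because a map that is measurable on each piece is measurable.

A family $(K_z)$ of bounded operators is \emph{strongly measurable} if $z\mapsto K_zu$ is measurable for each vector $u$. A program is \emph{admissible} if all its families $(U_\omega)$, $(M_{\omega,0})$, $(M_{\omega,1})$ and $(M_{\omega,\nu})$ are strongly measurable, the last in the pair $(\omega,\nu)$, and every measurement satisfies
\[
 \int\|M_{\omega,\nu}u\|^2\,d\mu(\nu)=\|u\|^2\qquad\text{for all }\omega,u.
\]
For a loop guard, $\mu$ is counting measure on $\{0,1\}$. Operators on a register are extended to $\cH$ by the identity. Both conditions survive this extension, since $(K\otimes I)\sum_ju_j\otimes e_j=\sum_jKu_j\otimes e_j$. All our programs are admissible, and we omit $\omega$ when it is fixed.

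We write $B$ for a bind with continuations $S_\nu$, and $W$ for a loop with body $S$. We write $E$ for any of the three \emph{elementary} commands: skip, initialization and unitary. Each has a countable list of operators $K_k$, namely $I$, the operators $|0\rangle_q\langle k|$ for $k$ in a basis, and $U$, respectively. In each case $\sum_k\|K_ku\|^2=\|u\|^2$. Put
\[
 \cM_\nu(\rho)=M_\nu\rho M_\nu^\dagger,\qquad\text{and, for a loop,}\qquad \cL=\sem S\circ\cM_1 .
\]
The semantic clauses are
\begin{gather*}
 \sem E(\rho)=\sum_kK_k\rho K_k^\dagger,\qquad \sem\abort=0,\qquad \sem{S_1;S_2}=\sem{S_2}\circ\sem{S_1},\\
 \sem B(\rho)=\int\sem{S_\nu}(\cM_\nu(\rho))\,d\mu(\nu),\qquad \sem W(\rho)=\bigvee_n\cF_n(\rho).
\end{gather*}
Here $\cF_0=0$ and $\cF_{n+1}=\cM_0+\cF_n\circ\cL$ are the finite unrollings of the loop, and $\bigvee$ is the L\"owner supremum. By (T1) and Tonelli's theorem,
\begin{equation}\label{eq:norm}
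 \int\tr\cM_\nu(\rho)\,d\mu(\nu)=\tr\rho=\sum_k\tr(K_k\rho K_k^\dagger)\qquad(\rho\in\cT_+).
\end{equation}

\subsection{Denotational Semantics with Parameters}

Call a family $(\Phi_z)$ of maps on $\cT$ or on $\cT_+$ \emph{jointly measurable} if $(z,\rho)\mapsto\Phi_z(\rho)$ is measurable.

\begin{lemma}[Closure of measurable families]\label{lem:meas}\leavevmode
\begin{enumerate}
\item[(a)] If $(K_z)$ is strongly measurable, the maps $\tau\mapsto K_z\tau K_z^\dagger$ are jointly measurable.
\item[(b)] If $(\Phi_z)$ and $(\Psi_z)$ are jointly measurable and composable, then $(\Psi_z\circ\Phi_z)$ is jointly measurable.
\item[(c)] Let $(\Phi_{\omega,\nu})$ be a jointly measurable family of completely positive maps such that $\int\tr\Phi_{\omega,\nu}(\rho)\,d\mu(\nu)\le\tr\rho$ for all $\omega$ and all $\rho\in\cT_+$. Then $\Phi_\omega(\tau)=\int\Phi_{\omega,\nu}(\tau)\,d\mu(\nu)$ defines a jointly measurable family of CPTN maps.
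\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (T3), $K_z\tau K_z^\dagger=\lim_n\sum_{i,j\le n}\langle e_i,\tau e_j\rangle\kb{K_ze_i}{K_ze_j}$. This is a pointwise limit of measurable functions of $(z,\tau)$.

(b) Compose the measurable maps $(z,\rho)\mapsto(z,\Phi_z(\rho))$ and $(z,\sigma)\mapsto\Psi_z(\sigma)$.

(c) By (T2), $\int\|\Phi_{\omega,\nu}(\tau)\|_1\,d\mu\le4\|\tau\|_1$. So $\Phi_\omega$ exists and is bounded and linear. It is jointly measurable by (I2) and trace-nonincreasing by (I1). If the matrix $[\tau_{ij}]$ is positive, then $[\Phi_\omega(\tau_{ij})]$ is an integral of the positive matrices $[\Phi_{\omega,\nu}(\tau_{ij})]$, and so is positive.
\end{proof}

\begin{theorem}[Existence of the semantics]\label{thm:sem}
For every program $S$, the clauses define a jointly measurable family $(\sem{S_\omega})$ of CPTN maps. For a loop,
\begin{equation}\label{eq:loop}
 \sem W(\rho)=\sum_{n\ge0}\cM_0(\cL^n(\rho)),
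\end{equation}
with convergence in trace norm.
\end{theorem}

\begin{proof}
Use induction on $S$. Abort is trivial and sequencing is Lemma~\ref{lem:meas}(b). In each other case we apply part~(c) to an integrand that is completely positive, and is jointly measurable by (a), (b) and the induction hypothesis. Only the trace bound has to be checked.

For $E$ it is~\eqref{eq:norm}. For $B$ it follows from~\eqref{eq:norm}, because each $\sem{S_\nu}$ is trace-nonincreasing. For $W$, we have $\tr\cM_0(\sigma)\le\tr\sigma-\tr\cL(\sigma)$ for $\sigma\in\cT_+$, and telescoping gives $\sum_n\tr\cM_0(\cL^n(\rho))\le\tr\rho$. Thus part~(c) applies to the series in~\eqref{eq:loop}. Its partial sums are the $\cF_n(\rho)$. They increase and $\cT_+$ is closed, so their limit is their supremum.
\end{proof}

\section{Assertions and Predicate Transformers}\label{sec:pred}

\subsection{Review of the Predicate Domain}

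A \emph{predicate} is a closed positive quadratic form $P:\cH\to[0,\infty]$. This means that $D=\{u:P[u]<\infty\}$ is a linear subspace, that $P$ is the diagonal of a positive sesquilinear form on $D$, and that $P$ is lower semicontinuous on $\cH$. The subspace $D$ need not be dense. (The same objects can be described by completeness in the form norm, or as self-adjoint linear relations. We work from the definition just given, which is that of \cite[Section~4.1]{YBGYZ}.)

Order, sums and nonnegative multiples of predicates are pointwise. We put $I[u]=\|u\|^2$ and $\top[u]=\infty\cdot\|u\|^2$, and $(K^\dagger PK)[u]=P[Ku]$ for bounded $K$. A family $(P_\nu)$ is \emph{$M$-admissible} if $\nu\mapsto P_\nu[M_\nu u]$ is measurable for every $u$. In that case
\[
 \Bigl(\int M_\nu^\dagger P_\nu M_\nu\,d\mu\Bigr)[u]=\int P_\nu[M_\nu u]\,d\mu(\nu).
\]
The \emph{extended trace} is $\Tr(P\rho)=\sum_jP[u_j]$, where $\rho=\sum_j\sP_{u_j}$ is a spectral decomposition with the eigenvalues absorbed into the vectors. We must show that it is well defined and that the operations above produce predicates.

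\subsection{Predicates as Functions of the State}

\begin{lemma}[Bounded approximation]\label{lem:approx}
For every predicate $P$ there are bounded operators $0\sqsubseteq A_1\sqsubseteq A_2\sqsubseteq\cdots$ with $P[u]=\sup_n\langle u,A_nu\rangle$ for all $u\in\cH$.
\end{lemma}

\begin{proof}
Put
\[
 P_n[u]=\inf_{v\in D}\bigl(P[v]+n\|u-v\|^2\bigr).
\]
The form $(v,w)\mapsto P[v]+n\|w\|^2$ comes from a semi-inner product on $D\times\cH$. Factor out the null vectors and complete, to obtain a Hilbert space $\cK$. Then $P_n[u]$ is the squared distance in $\cK$ from $(0,u)$ to the subspace $\{(v,v):v\in D\}$. Hence $P_n[u]=\|V_nu\|^2$, where $V_nu$ is the component of $(0,u)$ orthogonal to that subspace. The map $V_n$ is linear, and $\|V_nu\|^2\le n\|u\|^2$. Take $A_n=V_n^\dagger V_n$.

Clearly $P_n\le P_{n+1}\le P$. Suppose that $s=\sup_nP_n[u]$ is finite, and choose $v_n$ with $P[v_n]+n\|u-v_n\|^2\le s+1/n$. Then $v_n\to u$, so lower semicontinuity gives $P[u]\le\liminf_nP[v_n]\le s$.
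\end{proof}

Call $f:\cT_+\to[0,\infty]$ an \emph{expectation} if it is lower semicontinuous and $f(a\rho+b\sigma)=af(\rho)+bf(\sigma)$ for all real $a,b\ge0$.

\begin{theorem}[Predicates are expectations]\label{thm:cone}
The map $P\mapsto\Tr(P\,\cdot\,)$ is a well-defined order isomorphism from predicates onto expectations. With $A_n$ as in Lemma~\ref{lem:approx}, every decomposition $\rho=\sum_j\sP_{u_j}$ satisfies
\begin{equation}\label{eq:trace}
 \Tr(P\rho)=\sum_jP[u_j]=\sup_n\tr(A_n\rho).
\end{equation}
\end{theorem}

\begin{proof}
The second equality in~\eqref{eq:trace} follows from (T1) and monotone convergence. Its right side does not depend on the decomposition. Being an increasing supremum of continuous linear functionals, it is an expectation. By~\eqref{eq:trace} and its special case $\Tr(P\sP_u)=P[u]$, the map preserves and reflects order.

Conversely, let $f$ be an expectation and put $P[u]=f(\sP_u)$. This function is lower semicontinuous because $u\mapsto\sP_u$ is continuous. The identities
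\[
 \sP_{\lambda u}=|\lambda|^2\sP_u,\qquad \sP_{u+v}+\sP_{u-v}=2\sP_u+2\sP_v
\]
show that its finite domain $D$ is a subspace. Since $f$ is additive and homogeneous, it extends from the cone $\{f<\infty\}$ to a linear functional $\tilde f$ on the complex span of that cone. By polarization, this span contains $\kb vu$ for $u,v\in D$. So $\tilde f(\kb vu)$ is a sesquilinear form on $D$ with diagonal $P$, and $P$ is a predicate.

Finally let $\rho=\sum_j\sP_{u_j}$, with partial sums $\rho_n$. Additivity gives $f(\rho_n)\le f(\rho)$, and lower semicontinuity gives $f(\rho)\le\liminf_nf(\rho_n)$. Hence $f(\rho)=\sum_jP[u_j]=\Tr(P\rho)$.
\end{proof}

From now on we identify a predicate with its expectation and write $P(\rho)$ for $\Tr(P\rho)$. Thus $P[u]=P(\sP_u)$ and $I(\rho)=\tr\rho$.

\subsection{Predicate Transformers}

\begin{lemma}[Closure of predicates]\label{lem:ops}
Let $P$ and $P_\nu$ be predicates.
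\begin{enumerate}
\item[(a)] If $\Phi:\cT\to\cT$ is bounded, linear and positive, then $P\circ\Phi$ is a predicate.
\item[(b)] If $\nu\mapsto P_\nu[u]$ is measurable for every $u$, then $\rho\mapsto\int P_\nu(\rho)\,d\mu(\nu)$ is defined and is a predicate. In particular, countable sums of predicates are predicates.
\item[(c)] If $\nu\mapsto\rho_\nu\in\cT_+$ is measurable and integrable, then $P\bigl(\int\rho_\nu\,d\mu\bigr)=\int P(\rho_\nu)\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An expectation composed with a continuous positive linear map is an expectation.

(b) The function $\nu\mapsto P_\nu(\rho)=\sum_jP_\nu[u_j]$ is measurable. Its integral is additive and homogeneous in $\rho$, and is lower semicontinuous by Fatou's lemma.

(c) By (I1) the identity holds for each functional $\tr(A_n\,\cdot\,)$. Let $n\to\infty$, using~\eqref{eq:trace} and monotone convergence.
\end{proof}

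Evaluation at $\sP_u$ shows that $M_\nu^\dagger PM_\nu=P\circ\cM_\nu$. So, for an $M$-admissible family, $\int M_\nu^\dagger P_\nu M_\nu\,d\mu$ is a predicate and
\begin{equation}\label{eq:branch}
 \Bigl(\int M_\nu^\dagger P_\nu M_\nu\,d\mu\Bigr)(\rho)=\int P_\nu(\cM_\nu(\rho))\,d\mu(\nu).
\end{equation}
The same holds for $\sum_kK_k^\dagger PK_k$. Equation~\eqref{eq:branch} is \cite[Proposition~4.1]{YBGYZ}.

\begin{remark}
We also obtain the unbounded Heisenberg dual of \cite[Theorem~4.1]{YBGYZ}, although we do not need it. For a CPTN map $\cE$ it is $\cE^\dagger(P)=P\circ\cE$, which is unique by Theorem~\ref{thm:cone}. If $\cE(\rho)=\sum_mK_m\rho K_m^\dagger$, then~\eqref{eq:trace} gives $\cE^\dagger(P)[u]=\sum_mP[K_mu]$. Linearity, monotonicity and $\omega$-continuity hold because sums, order and increasing suprema of expectations are pointwise.
\end{remark}

\section{The Cost-Parametric Hoare Logic}\label{sec:logic}

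\subsection{Review of Cost, Validity and the Proof System}

Fix $c\ge0$. The expected cost $\cC_S(\rho)$, written $\cC_c(S,\rho)$ in~\cite{YBGYZ}, is given on $\cT_+$ by
\begin{gather*}
 \cC_E=cI,\qquad \cC_{\abort}=c\cdot\top,\qquad \cC_{S_1;S_2}=\cC_{S_1}+\cC_{S_2}\circ\sem{S_1},\\
 \cC_B=cI+\int\cC_{S_\nu}\circ\cM_\nu\,d\mu(\nu),\qquad
 \cC_W=\sum_{n\ge0}(cI+\cC_S\circ\cM_1)\circ\cL^n .
\end{gather*}
A triple is \emph{valid}, written $\models_c\{P\}S\{Q\}$, if
\[
 P(\rho)\ge Q(\sem S(\rho))+\cC_S(\rho)
\]
for all $\rho\in\cT_+$ with $\tr\rho\le1$. It is \emph{derivable}, written $\vdash_c\{P\}S\{Q\}$, if it has a well-founded derivation by the rules of Figure~\ref{fig:rules}. The three instances of \textsc{Elem} are the axioms \textsc{Skip}, \textsc{Init} and \textsc{Unitary} of~\cite{YBGYZ}. Completeness is relative in the sense that true inequalities between predicates and true admissibility conditions may be used as premises.

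\begin{figure}[ht]
\begin{mathpar}
\inferrule*[right=Elem]{ }{\{cI+{\textstyle\sum_k}K_k^\dagger QK_k\}\,E\,\{Q\}}
\and
\inferrule*[right=Abort]{ }{\{c\cdot\top\}\,\abort\,\{Q\}}
\and
\inferrule*[right=Seq]{\{P\}S_1\{R\}\\ \{R\}S_2\{Q\}}{\{P\}\,S_1;S_2\,\{Q\}}
\and
\inferrule*[right=Bind]{(P_\nu)\text{ is $M$-admissible}\\ \{P_\nu\}S_\nu\{Q\}\text{ for all }\nu}
 {\{cI+{\textstyle\int}M_\nu^\dagger P_\nu M_\nu\,d\mu\}\,B\,\{Q\}}
\and
\inferrule*[right=While]{P\sqsupseteq M_0^\dagger QM_0+cI+M_1^\dagger RM_1\\ \{R\}S\{P\}}{\{P\}\,W\,\{Q\}}
\and
\inferrule*[right=Conseq]{P\sqsupseteq P'\\ \{P'\}S\{Q'\}\\ Q'\sqsupseteq Q}{\{P\}\,S\,\{Q\}}
\end{mathpar}
\caption{The proof system of~\cite{YBGYZ}.}\label{fig:rules}
\end{figure}

\subsection{Cost as a Predicate}

\begin{theorem}[Existence of the cost predicate]\label{thm:cost}
For every program $S$, the clauses define a jointly measurable family $(\cC_{S_\omega})$ of predicates.
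\end{theorem}

\begin{proof}
Use induction on $S$, and note that $c\cdot\top=\sum_{n\ge0}cI$. Each clause starts from $cI$ and the costs of subprograms, and applies three operations:
\begin{itemize}
\item composition with a jointly measurable family of bounded positive maps, provided by Lemma~\ref{lem:meas} and Theorem~\ref{thm:sem};
\item countable summation;
\item integration over $\nu$.
\end{itemize}
These operations preserve joint measurability, by Lemma~\ref{lem:meas}(b) and Tonelli's theorem. In particular the integrand of $\cC_B$ is measurable. They therefore produce predicates, by Lemma~\ref{lem:ops}(a,b).
\end{proof}

The next statement is \cite[Proposition~5.1]{YBGYZ}. It explains the meaning of validity for $c>0$, and is not used afterwards.

\begin{proposition}[Termination]
If $c>0$, $\models_c\{P\}S\{Q\}$ and $P(\rho)<\infty$, then $\tr\sem S(\rho)=\tr\rho$.
\end{proposition}

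\begin{proof}
Put $\delta_S(\rho)=\tr\rho-\tr\sem S(\rho)$. From the semantic clauses, \eqref{eq:norm} and~\eqref{eq:loop}, we get $\delta_E=0$, $\delta_{S_1;S_2}=\delta_{S_1}+\delta_{S_2}\circ\sem{S_1}$, and
\[
 \delta_B=\int\delta_{S_\nu}\circ\cM_\nu\,d\mu,\qquad
 \delta_W(\rho)=\sum_n\delta_S(\cM_1(\cL^n(\rho)))+\lim_n\tr\cL^n(\rho).
\]
Compare these with the cost clauses. By induction, $\cC_S(\rho)<\infty$ implies $\delta_S(\rho)=0$: for abort finite cost forces $\rho=0$, and for a loop it also forces $\sum_n\tr\cL^n(\rho)<\infty$. Validity gives $\cC_S(\rho)\le P(\rho)<\infty$.
\end{proof}

\subsection{Soundness and Completeness}

In both theorems, $S$ is any instance of an admissible program, $P$ and $Q$ are any predicates, and $c\ge0$.

\begin{theorem}[Soundness]\label{thm:sound}
If $\vdash_c\{P\}S\{Q\}$, then $\models_c\{P\}S\{Q\}$.
\end{theorem}

\begin{theorem}[Relative completeness]\label{thm:complete}
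If $\models_c\{P\}S\{Q\}$, then $\vdash_c\{P\}S\{Q\}$.
\end{theorem}

Both follow from a description of the weakest precondition.

\begin{definition}
$\wp_c(S,Q)=Q\circ\sem S+\cC_S$.
\end{definition}

This is a predicate by Lemma~\ref{lem:ops} and Theorem~\ref{thm:cost}, and it is monotone in $Q$. By homogeneity, the restriction $\tr\rho\le1$ in the definition of validity can be dropped. Hence
\begin{equation}\label{eq:valid}
 \models_c\{P\}S\{Q\}\quad\Longleftrightarrow\quad P\sqsupseteq\wp_c(S,Q).
\end{equation}
So $\wp_c(S,Q)$ is the least valid precondition, which is how it is defined in~\cite{YBGYZ}.

\begin{proposition}[Equations for $\wp_c$]\label{prop:wp}
For a bind, the family $(\wp_c(S_\nu,Q))_\nu$ is $M$-admissible. Moreover,
\begin{align*}
 \wp_c(E,Q)&=cI+\textstyle\sum_kK_k^\dagger QK_k, &
 \wp_c(S_1;S_2,Q)&=\wp_c(S_1,\wp_c(S_2,Q)),\\
 \wp_c(\abort,Q)&=c\cdot\top, &
 \wp_c(B,Q)&=cI+\textstyle\int M_\nu^\dagger\wp_c(S_\nu,Q)M_\nu\,d\mu .
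\end{align*}
For a loop, put $F(X)=M_0^\dagger QM_0+cI+M_1^\dagger\wp_c(S,X)M_1$. Then $\wp_c(W,Q)=\sup_nF^n(0)$. This predicate is a fixed point of $F$, and it lies below every predicate $P$ with $F(P)\sqsubseteq P$.
\end{proposition}

\begin{proof}
The equation for abort holds because $Q(0)=0$, and the one for $E$ is Lemma~\ref{lem:ops}(c). Both sides of the equation for sequencing expand to
\[
 Q\circ\sem{S_2}\circ\sem{S_1}+\cC_{S_2}\circ\sem{S_1}+\cC_{S_1}.
\]

For a bind, $Q$ is lower semicontinuous and hence Borel. So Theorems~\ref{thm:sem} and~\ref{thm:cost} make $\nu\mapsto\wp_c(S_\nu,Q)(\cM_\nu(\rho))$ measurable, and the case $\rho=\sP_u$ is $M$-admissibility. By Lemma~\ref{lem:ops}(c),
\[
 \wp_c(B,Q)(\rho)=c\tr\rho+\int\bigl(Q\circ\sem{S_\nu}+\cC_{S_\nu}\bigr)(\cM_\nu(\rho))\,d\mu(\nu).
\]
By~\eqref{eq:branch}, this is the stated equation.

For a loop, put $G=Q\circ\cM_0+cI+\cC_S\circ\cM_1$. Expanding $\wp_c(S,X)$ gives the first identity below. The second follows from~\eqref{eq:loop}, Lemma~\ref{lem:ops}(c) and the clause for $\cC_W$:
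\[
 F(X)=G+X\circ\cL,\qquad \wp_c(W,Q)=\sum_{n\ge0}G\circ\cL^n .
\]
The partial sums of this series are the $F^n(0)$. Splitting off its first term shows that its sum is fixed by $F$. If $F(P)\sqsubseteq P$, then $F^n(0)\sqsubseteq F^n(P)\sqsubseteq P$ for every $n$, so the sum lies below $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
By~\eqref{eq:valid}, it suffices to show that each rule preserves the property $P\sqsupseteq\wp_c(S,Q)$. We use Proposition~\ref{prop:wp} throughout. The axioms hold with equality. The rules \textsc{Seq} and \textsc{Conseq} follow from monotonicity of $\wp_c$ in the postcondition. For \textsc{Bind}, integrate the inequalities $P_\nu[M_\nu u]\ge\wp_c(S_\nu,Q)[M_\nu u]$, whose two sides are measurable in $\nu$. For \textsc{While}, the second premise gives $R\sqsupseteq\wp_c(S,P)$. The first then gives $P\sqsupseteq F(P)$, and hence $P\sqsupseteq\wp_c(W,Q)$.
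\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By~\eqref{eq:valid} and \textsc{Conseq}, it suffices to derive $\{\wp_c(S,Q)\}S\{Q\}$. We do so by induction on $S$, for all valuations and all $Q$ at once, again using Proposition~\ref{prop:wp}. For $E$ and $\abort$ this triple is an axiom. For a sequence, apply \textsc{Seq} with $R=\wp_c(S_2,Q)$. For a bind, apply \textsc{Bind} to the $M$-admissible family $P_\nu=\wp_c(S_\nu,Q)$. For a loop, apply \textsc{While} with $P=\wp_c(W,Q)$ and $R=\wp_c(S,P)$; its side condition holds because $P=F(P)$. In each case the premise triples are derivable by the induction hypothesis.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{The original proof.}
The language, the logic and the theorem are those of~\cite{YBGYZ}, whose proof is the only earlier one that we know. We keep several of its ideas: the formula ``pullback plus cost'', Fatou's lemma for closedness, and bounded approximation for moving a predicate inside an integral. Its supplement also shows that the \emph{cost} is jointly measurable, additive, homogeneous and lower semicontinuous in the state.

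We use the last three properties to characterize \emph{all} predicates. This removes the need for Kraus representations, for normality of dual maps, and for the two inductions that verify the structural equations. Lemma~\ref{lem:approx} replaces Kato's representation theorem and the spectral theorem for linear relations. The two loop series replace the order completeness of quantum operations and the Scott continuity of predicate transformers. Four short inductions on programs or derivations remain, one each for Theorems~\ref{thm:sem}, \ref{thm:cost}, \ref{thm:sound} and~\ref{thm:complete}.

\paragraph{Quadratic forms and the extended positive cone.}
Lemma~\ref{lem:approx} and Theorem~\ref{thm:cone} are known, and we prove them so that no part of the argument rests on a citation of comparable depth. Our expectations form Haagerup's extended positive part of the algebra of bounded operators~\cite{Haagerup}. For its correspondence with forms see \cite[Section~2.1]{HiaiKosaki}, and for lower semicontinuity of forms see Simon~\cite{SimonLSC}. Van Luijk~\cite[Appendix~A]{vanLuijk} uses this cone to let channels act on unbounded observables. The functions $P_n$ are Moreau envelopes~\cite{Moreau}, or equivalently the parallel sums of $P$ and $nI$~\cite{HSdS}. Tarcsay~\cite{Tarcsay} obtains parallel sums of forms from orthogonal projections, and the proof of Lemma~\ref{lem:approx} is of that kind.

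\paragraph{Verification of probabilistic and quantum programs.}
Backward reasoning by functions of the state, and loops as geometric series, go back to Kozen~\cite{Kozen}. The final completeness argument follows Cook~\cite{Cook}, and the cost accounting follows Kaminski et al.~\cite{KKMO}. For bounded quantum predicates, weakest preconditions are due to D'Hondt and Panangaden~\cite{DP}, and a complete Hoare logic to Ying~\cite{Ying}. Expected runtimes in finite dimension are treated in~\cite{OD,LZBY}, and~\cite{OD} already represents them as functions of the state.

Barthe et al.~\cite{LICS26} introduced self-adjoint linear relations as assertions in a relational logic. Gehnen, Unruh and Katoen~\cite{GUK} give an unbounded pre-expectation calculus for measurements with countably many outcomes, built on Kato's theorems for forms. Muroya and Henzinger~\cite{MH} develop a different Hoare logic for CV programs.

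\section{Conclusions and Future Work}\label{sec:concl}

Soundness and completeness of the CV logic rest on two analytic facts. Jointly measurable operations are closed under composition and integration, and closed forms are exactly the expectations on states. Given these, the rest is the usual reasoning about probabilistic programs. The authors of~\cite{YBGYZ} propose mechanizing their results. The present proof may help with that task, since its only prerequisites are bounded operators, the trace class and integration.

\end{document}
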